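\documentclass[11pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\e}{{\sf e}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dD}{\boldsymbol{D}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\BI}{{\sf BI}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\OptGeo}{{\rm OptGeo}}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\Xdmxn}{(\X_n,\sfd_n,\mm_n,x_n)}
\newcommand{\Xdmxinf}{(\X_\infty,\sfd_\infty,\mm_\infty,x_\infty)}
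\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Mosco-convergence of Cheeger energies]{A short proof of the Mosco-convergence of Cheeger energies under curvature dimension conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nobili, Renzi and Vitillaro on the lower semicontinuity of the $p$-Cheeger energies and of the total variation along converging $\CD(K,N)$ spaces. One argument covers all $p\in[1,\infty)$ and all $K\in\R$, and it shows that their non-branching and finite mass assumptions can be dropped. It also gives their theorem for $\MCP(K,N)$ spaces, with the same constant. Curvature enters only through volume doubling and the known density bounds along $W_2$-geodesics. The rest is a slicing argument and finite-dimensional linear programming duality.
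\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Pointed measured Gromov (pmG) convergence controls distances and measures, and in general it does not prevent Sobolev energies from jumping up in the limit. A uniform lower bound on the Ricci curvature does. This was shown in \cite{GMS15} for the quadratic Cheeger energy on $\CD(K,\infty)$ spaces, and in \cite{AH17} for other exponents and for the total variation on ${\sf RCD}$ spaces. Nobili, Renzi and Vitillaro \cite{NRV25} then treated all exponents on essentially non-branching spaces satisfying either the condition $\CD(K,N)$ of \cite{LV09,Sturm06} or the measure contraction property $\MCP(K,N)$ of \cite{Ohta07,Sturm06}.

The purpose of this note is to prove the two main theorems of \cite{NRV25} by a shorter and more elementary argument.

\medskip
\noindent\textbf{Statement of the main results}.
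The notation is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:CD}
Fix $K\in\R$ and $N\in[1,\infty)$. Let $\Xdmxn$ be $\CD(K,N)$ spaces which pmG-converge to $\Xdmxinf$.
\begin{itemize}
\item[(i)] If $p\in(1,\infty)$ and $f_\infty\in L^p(\mm_\infty)$ is the $L^p$-weak limit of $f_n\in L^p(\mm_n)$, then
\[
\Ch_p(f_\infty)\le\liminf_{n\to\infty}\Ch_p(f_n).
\]
\item[(ii)] If $f_\infty\in L^1(\mm_\infty)$ is the $L^1$-weak limit of $f_n\in L^1(\mm_n)$, then
\[
|\dD f_\infty|(\X_\infty)\le\liminf_{n\to\infty}|\dD f_n|(\X_n).
\]
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{NRV25} with two hypotheses removed: there, each $\X_n$ has finite mass and is $q$-essentially non-branching for every $q\in(1,\infty)$. Recovery sequences exist along every pmG-converging sequence (see \cite[Theorem 4.4]{Gigli23} and the proof of \cite[Theorem 8.1]{AH17}), so these inequalities are the part of Mosco-convergence that depends on curvature. The same proof yields \cite[Theorem 1.2]{NRV25}, with essential non-branching required only in the usual sense of \cite{RS14}, that is for $q=2$.

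\begin{theorem}\label{thm:MCP}
In Theorem \ref{thm:CD}, assume instead that the spaces $\X_n$ are essentially non-branching and satisfy $\MCP(K,N)$. Then {\rm (i)} and {\rm (ii)} hold with the right-hand sides multiplied by $2^N$.
\end{theorem}

\medskip
\noindent\textbf{Strategy of the proof}.
There are two steps. The first takes place on a single space. Suppose that measures below $\mm$ can be joined by $W_2$-geodesics that stay below $\kappa\mm$. We show in Proposition \ref{prop:transport} that, for every $p\in[1,\infty)$,
\begin{equation}\label{eq:intro}
\int\big(f(y)-f(x)\big)\,\d\alpha(x,y)\le r\,|\alpha|^{1-\frac1p}\Big(\kappa\int(\lip f)^p\,\d\mm\Big)^{\frac1p}
\end{equation}
whenever the plan $\alpha$ has mass $|\alpha|$, has marginals below $\mm$, and moves no point farther than $r$. If $p\ge2$, one can replace $\alpha$ by a $W_2$-optimal plan and use H\"older's inequality. If $p<2$ this fails, since the lengths $\ell$ of the new geodesics are bounded by $r$ only in quadratic mean. Our remedy is to slice $\alpha$ according to the levels of $f$ and to interpolate each slice separately. Within a slice every geodesic has to climb the same height. We then need only a lower bound on the mean of $\ell^{-p}$, and by convexity this does follow from an upper bound on the mean of $\ell^2$.

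The second step takes place on the limit space. Inequality \eqref{eq:intro} passes to the averages $F_i$ of $f_\infty$ around the points $z_i$ of a fine net, where it bounds the value of a finite linear program. The dual program provides numbers $a_i,b_i\ge0$ such that $F_j-a_j\le F_i+b_i$ when $z_i$ and $z_j$ are within distance about $r$. An explicit formula turns these numbers into a Lipschitz approximation of $f_\infty$ whose slope near $z_i$ is at most about $(a_i+b_i)/r$. This is a competitor in the definition of the energy by relaxation. All estimates are local, so a negative $K$ costs nothing: on small subsets of a $\CD(K,N)$ space, $\kappa$ is close to $1$.

\medskip
\noindent\textbf{Comparison with previous literature}.
The closest work is \cite{NRV25}, from which we take the idea of passing to the limit in an integrated inequality derived from density bounds. The proof given there has three main components: characterizations of the energies by test plans, which rest on the heat flow and Kuwada's lemma; the independence of the $\CD$ condition from the transport exponent \cite{ACCMS21}; and two polygonal approximations of test plans on varying spaces, one for $W_q$ and one for $W_\infty$. None of them is used here, and avoiding \cite{ACCMS21} and the uniqueness of optimal plans is what removes the extra hypotheses. The polygonal method was adapted in \cite{ANRV26} to local curvature bounds, for $p=2$. It also reaches some infinite-dimensional spaces \cite[Theorem 5.1]{NRV25}, which our argument does not, since we use volume doubling.

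Like \cite{NRV25}, we rely on the density bounds of \cite{Rajala12,CM17}. Treating such bounds as an abstract hypothesis follows \cite{GN22}. For $p=1$, our slicing is the usual coarea argument and \eqref{eq:intro} is a relative of the indeterminacy estimates in \cite{CF21}. Averaging on nets is a classical device on doubling spaces \cite{HKST15}, and it was used to study Cheeger energies in \cite{ACD15}. The numbers $a_i,b_i$ resemble a Haj\l asz gradient \cite{Hajlasz96} at a single scale. Finally, the formula in Lemma \ref{lem:lip} is a time average of the supremum over balls, an operator used in BV theory in \cite{AD14,ADG17}.

\section{Preliminaries}\label{sec:prelim}
In a metric measure space $\Xdm$, the metric is complete and separable, and $\mm$ is a nonzero Borel measure which is finite on bounded sets. We write $B_r(x)$ for open balls, $\chi_V$ for characteristic functions, $|\alpha|$ for the total mass of a nonnegative measure $\alpha$, and
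\[
V^r\coloneqq\{x:\sfd(x,V)\le r\}.
\]
We call $\mm$ \emph{locally doubling} if for each $S>0$ there is $C_S$ such that $\mm(B_{2s}(x))\le C_S\,\mm(B_s(x))$ for all $x\in\supp\mm$ and $s\in(0,S]$. Bounded subsets of $\supp\mm$ are then totally bounded.

\subsection{Wasserstein geodesics}
Let ${\rm Geo}(\X)$ be the space of constant speed minimizing geodesics $\gamma\colon[0,1]\to\X$, and put $\e_t(\gamma)\coloneqq\gamma_t$ and $\ell(\gamma)\coloneqq\sfd(\gamma_0,\gamma_1)$. For boundedly supported finite measures $\mu_0,\mu_1$ of equal mass, $\OptGeo(\mu_0,\mu_1)$ is the set of measures $\pi$ on ${\rm Geo}(\X)$ such that $(\e_0,\e_1)_\sharp\pi$ is a coupling of $\mu_0,\mu_1$ which is optimal for the cost $\sfd^2$. Masses are not normalized.

\subsection{Sobolev and BV calculus}
The slope of $u\colon\X\to\R$ is $\lip u(x)\coloneqq\limsup_{y\to x}|u(y)-u(x)|/\sfd(x,y)$, and it is $0$ at isolated points. For $p\in[1,\infty)$ and $f\in L^p(\mm)$ let
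\[
\Ch_p(f)\coloneqq\inf\Big\{\liminf_{k\to\infty}\int(\lip u_k)^p\,\d\mm\ :\ u_k\to f\text{ in }L^p(\mm)\Big\},
\]
where the $u_k$ are Lipschitz if $p>1$ and locally Lipschitz if $p=1$. Thus $\Ch_1(f)=|\dD f|(\X)$. We need two standard facts about functions with $\Ch_p(f)<\infty$.
\begin{itemize}
\item If $p=1$, the same relaxation carried out on an open set $U$ defines $|\dD f|(U)$, and this set function extends to a finite Borel measure \cite{Miranda03,AD14}.
\item If $p>1$, then $\Ch_p(f)=\int|Df|_p^p\,\d\mm$, where the minimal relaxed slope $|Df|_p$ has the following property: if $u_k$ are Lipschitz, $u_k\to f$ in $L^p(\mm)$ and $\lip u_k\to G$ weakly in $L^p(\mm)$, then $|Df|_p\le G$ $\mm$-a.e.\ \cite{AGS13,AILP24}.
\end{itemize}
To treat both cases together, we set $\sigma_f\coloneqq|\dD f|$ if $p=1$ and $\sigma_f\coloneqq|Df|_p\,\mm$ if $p>1$.

\begin{lemma}\label{lem:relax}
Let $p\in[1,\infty)$. Let $u_k$ be Lipschitz on bounded sets, with $u_k\to f$ in $L^p(\mm)$ and $\lip u_k$ bounded in $L^p(\mm)$. Then $\Ch_p(f)<\infty$, and $\sigma_f(U)\le\liminf_k\int_U\lip u_k\,\d\mm$ for every bounded open set $U$.
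\end{lemma}
\begin{proof}
For $p=1$ this is the definition. For $p>1$, multiply $u_k$ by a boundedly supported $1$-Lipschitz cut-off equal to $1$ on $B_k(x)$, with $x$ fixed. This makes $u_k$ Lipschitz, preserves the hypotheses, and for large $k$ changes nothing on $U$. Now take a subsequence which realizes the lower limit and along which $\lip u_k$ converges weakly to some $G$, and integrate $|Df|_p\le G$ over $U$.
\end{proof}

\subsection{pmG-topology and convergence of functions}
Following \cite{GMS15}, $\X_n\overset{pmG}{\to}\X_\infty$ means that all the spaces embed isometrically in a complete separable space $(\Z,\sfd)$, called a realization, in which $x_n\to x_\infty$ and $\int\varphi\,\d\mm_n\to\int\varphi\,\d\mm_\infty$ for all $\varphi\in C_{bs}(\Z)$. Here $C_{bs}(\Z)$ consists of the bounded continuous functions with bounded support. We regard measures on $\X_n$ and $\X_\infty$ as measures on $\Z$. For $p\in[1,\infty)$, the functions $f_n\in L^p(\mm_n)$ converge \emph{$L^p$-weakly} to $f_\infty\in L^p(\mm_\infty)$ if their norms are bounded and $\int\varphi f_n\,\d\mm_n\to\int\varphi f_\infty\,\d\mm_\infty$ for all $\varphi\in C_{bs}(\Z)$.

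\subsection{Curvature dimension conditions}
The definitions of $\CD(K,N)$ and $\MCP(K,N)$ will not be needed, as we use only two known consequences. The first comes from the Bishop--Gromov inequality \cite{Sturm06,Ohta07}: the measure is locally doubling, with constants $C_S$ depending only on $K,N,S$. The second is a version of the bounded interpolation property of \cite{GN22}.

\begin{definition}
Let $\kappa\ge1$ and $R>0$. A space $\Xdm$ satisfies $\BI(\kappa,R)$ if, for all nonnegative measures $\mu_0,\mu_1\le\mm$ of equal mass with $\diam(\supp\mu_0\cup\supp\mu_1)\le R$, there is $\pi\in\OptGeo(\mu_0,\mu_1)$ such that $(\e_t)_\sharp\pi\le\kappa\mm$ for all $t\in[0,1]$.
\end{definition}

\begin{theorem}[\cite{Rajala12,CM17}]\label{thm:density}
Let $K\in\R$, $N\in(1,\infty)$ and $R>0$. Put $K^-\coloneqq\max\{-K,0\}$ and $\theta_R\coloneqq e^{R\sqrt{(N-1)K^-}}$.
\begin{itemize}
\item[(a)] Every $\CD(K,N)$ space satisfies $\BI(\theta_R,R)$.
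\item[(b)] Every essentially non-branching $\MCP(K,N)$ space satisfies $\BI(2^N\theta_R,R)$.
\end{itemize}
\end{theorem}
Up to normalizing masses, (a) is \cite[Theorem 1.3]{Rajala12}. In case (b), \cite[Theorem 1.1]{CM17} states that $\OptGeo(\mu_0,\mu_1)$ has exactly one element $\pi$, and that $(\e_t)_\sharp\pi\le(1-t)^{-N}\theta_R^{\,t}\,\mm$ for $t<1$. We use this for $t\le1/2$, and exchange $\mu_0$ and $\mu_1$ for $t\ge1/2$.

\section{A transport inequality for all exponents}
In this section the space is fixed. We show that quadratic transport alone controls the increments of a function by its $p$-energy, for every $p\ge1$.

\begin{proposition}\label{prop:transport}
Let $\Xdm$ satisfy $\BI(\kappa,R)$, let $V\subset\X$ be a Borel set with $\diam V\le R$, and let $r>0$. Let $\alpha$ be a nonnegative measure concentrated on $\{(x,y)\in V\times V:\sfd(x,y)\le r\}$ whose marginals are both at most $\mm$. Then, for every $p\in[1,\infty)$ and every locally Lipschitz $f\in L^p(\mm)$,
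\begin{equation}\label{eq:transport}
\int\big(f(y)-f(x)\big)\,\d\alpha(x,y)\le r\,|\alpha|^{1-\frac1p}\Big(\kappa\int_{V^r}(\lip f)^p\,\d\mm\Big)^{\frac1p}.
\end{equation}
\end{proposition}
\begin{proof}
Put $g\coloneqq\lip f$ and $\lambda\coloneqq(1-\frac1p)r$, and fix $\delta>0$.

\smallskip
\noindent\textbf{Slicing}. For $k\in\mathbb Z$ define
\begin{align*}
Q_k&\coloneqq\{f\le k\delta\}\times\{f\ge(k+1)\delta+\lambda\}\subset\X\times\X,\\
T_k&\coloneqq\{(t,x)\in[0,1]\times\X: k\delta<f(x)-\lambda t<(k+1)\delta\}.
\end{align*}
The sets $T_k$ are pairwise disjoint. A pair $(x,y)$ lies in $Q_k$ exactly when $k\delta\in[f(x),f(y)-\lambda-\delta]$, so
\begin{equation}\label{eq:count}
f(y)-f(x)\le\lambda+2\delta+\delta\sum_{k}\chi_{Q_k}(x,y).
\end{equation}
Let $\pi_k$ be given by $\BI(\kappa,R)$ for the two marginals of $\alpha|_{Q_k}$. Since $Q_k$ is a product set, $(\gamma_0,\gamma_1)\in Q_k$ for $\pi_k$-a.e.\ $\gamma$, and in particular $\ell(\gamma)>0$. By optimality,
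\begin{equation}\label{eq:mean}
\int\ell^2\,\d\pi_k\le\int_{Q_k}\sfd^2\,\d\alpha\le r^2\alpha(Q_k)=r^2|\pi_k|.
\end{equation}

\smallskip
\noindent\textbf{Estimate of one slice}. For $\pi_k$-a.e.\ $\gamma$, the Lipschitz function $h(t)\coloneqq f(\gamma_t)-\lambda t$ satisfies $h(0)\le k\delta$ and $h(1)\ge(k+1)\delta$. Hence it increases by $\delta$ over some open interval on which $(t,\gamma_t)\in T_k$. By Young's inequality $s\le1-\frac1p+\frac1ps^p$, for a.e.\ $t$ we have
\[
h'(t)\le\ell(\gamma)g(\gamma_t)-\lambda\le\frac rp\Big(\frac{\ell(\gamma)}{r}\Big)^pg^p(\gamma_t).
\]
Therefore
\[
\delta\Big(\frac{r}{\ell(\gamma)}\Big)^p\le\frac rp\int_0^1\chi_{T_k}(t,\gamma_t)\,g^p(\gamma_t)\,\d t.
\]
A geodesic with endpoints in $V$ and length at most $2r$ stays in $V^r$. Integrating over these geodesics and using $(\e_t)_\sharp\pi_k\le\kappa\mm$, we get
\begin{equation}\label{eq:slice}
\delta\int_{\{\ell\le2r\}}\Big(\frac r\ell\Big)^p\,\d\pi_k\le\frac{\kappa r}p\int_0^1\!\!\int_{V^r}\chi_{T_k}(t,x)\,g^p(x)\,\d\mm(x)\,\d t.
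\end{equation}
Next, observe that
\[
\chi_{(0,2]}(s)\,s^{-p}\ge1+\frac p2(1-s^2)\qquad\text{for all }s>0.
\]
For $s\le2$ this holds because $s^{-p}$ is a convex function of $s^2$, and for $s>2$ the right-hand side is negative. Taking $s=\ell/r$ and using \eqref{eq:mean}, we see that the left-hand side of \eqref{eq:slice} is at least $\delta|\pi_k|=\delta\alpha(Q_k)$.

\smallskip
\noindent\textbf{Conclusion}. Integrate \eqref{eq:count} against $\alpha$, sum \eqref{eq:slice} over $k$ using that the $T_k$ are disjoint, and let $\delta\downarrow0$. This gives
\[
\int\big(f(y)-f(x)\big)\,\d\alpha\le r\Big[\Big(1-\frac1p\Big)|\alpha|+\frac\kappa p\int_{V^r}g^p\,\d\mm\Big],
\]
which is \eqref{eq:transport} if $p=1$. If $p>1$, apply it to $cf$, divide by $c$, and take the infimum over $c>0$.
\end{proof}

\section{Lipschitz approximations on the limit space}
We now convert Proposition \ref{prop:transport}, applied along a converging sequence, into a local energy bound on the limit. The competitors come from a purely metric lemma.

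\begin{lemma}\label{lem:lip}
Let $\eps>0$ and $L\ge8$. Let $(z_i)$ be points of a metric space, finitely many in each bounded set, and put $B_i\coloneqq B_{2\eps}(z_i)$. Let $v_i,w_i$ be real numbers such that $v_j\le w_i$ whenever $\sfd(z_i,z_j)\le L\eps$. Then there is $u\colon\bigcup_iB_i\to\R$ such that, for every $i$ and all $x,y\in B_i$,
\[
v_i\le u(x)\le w_i\qquad\text{and}\qquad|u(y)-u(x)|\le\frac{w_i-v_i}{(L-4)\eps}\,\sfd(x,y).
\]
\end{lemma}
\begin{proof}
Let $t_0\coloneqq2\eps$ and $t_1\coloneqq(L-2)\eps$. For $x\in\bigcup_iB_i$ and $t\in[t_0,t_1]$, set
\[
S_t(x)\coloneqq\max\{v_j:\sfd(x,z_j)\le t\},\qquad u(x)\coloneqq\frac1{t_1-t_0}\int_{t_0}^{t_1}S_t(x)\,\d t.
\]
If $x\in B_i$, then $i$ competes in the maximum, and every competing $j$ has $\sfd(z_i,z_j)\le L\eps$. Hence $v_i\le S_t(x)\le w_i$, which gives the first claim. If $x,y\in B_i$, then $h\coloneqq\sfd(x,y)\le4\eps\le t_1-t_0$, and $S_t(y)\le S_{t+h}(x)$ for $t\in[t_0,t_1-h]$. Consequently
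\[
(t_1-t_0)\big(u(y)-u(x)\big)\le\int_{t_1-h}^{t_1}S_t(y)\,\d t-\int_{t_0}^{t_0+h}S_t(x)\,\d t\le h\,(w_i-v_i).\qedhere
\]
\end{proof}

\begin{proposition}[Local energy bound]\label{prop:local}
Let $\X_n\overset{pmG}{\to}\X_\infty$ with realization $(\Z,\sfd)$. Assume that $\X_n$ satisfies $\BI(\kappa,R)$ for all $n\in\N$ and that $\mm_\infty$ is locally doubling. Let $p\in[1,\infty)$, and let $f_n\in L^p(\mm_n)$ be locally Lipschitz and converge $L^p$-weakly to $f\in L^p(\mm_\infty)$. For Borel sets $A\subset\Z$ put
\[
\nu(A)\coloneqq\liminf_{n\to\infty}\int_A(\lip f_n)^p\,\d\mm_n,
\]
and suppose that $\nu(\Z)<\infty$. Then $\Ch_p(f)<\infty$, and
\begin{equation}\label{eq:local}
\sigma_f(U)\le\mm_\infty(A)^{1-\frac1p}\big(\kappa\,\nu(A)\big)^{\frac1p}
\end{equation}
whenever $\diam A\le R$ and $U\subset\Z$ is an open set with $U^\tau\subset A$ for some $\tau>0$.
\end{proposition}

The set function $\nu$ need not be a measure. We only use that it is monotone and that, by Fatou's lemma, for countable families of Borel sets
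\begin{equation}\label{eq:overlap}
\sum_j\chi_{A_j}\le C\qquad\Longrightarrow\qquad\sum_j\nu(A_j)\le C\,\nu(\Z).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $\mm\coloneqq\mm_\infty$ and $\Y\coloneqq\supp\mm$. Balls and neighbourhoods are taken in $\Z$. Fix $U,A,\tau$ as in the statement and $L\ge8$. Let $\eps>0$ be so small that
\[
r\coloneqq(L+4)\eps\le\min\{R,\tau/2\}.
\]
The letter $C$ denotes constants which may depend on $p,\kappa,R,L$ and the doubling constants, but not on $\eps$.

\smallskip
\noindent\textbf{Averages on a net}. Let $(z_i)$ be a maximal family of points of $\Y$ with mutual distances at least $\eps$. Put $B_i\coloneqq B_{2\eps}(z_i)$, and write $i\sim j$ if $\sfd(z_i,z_j)\le L\eps$. In that case $\diam(B_i\cup B_j)\le r$. By doubling, each bounded set meets finitely many $B_i$, and each point of $\Z$ lies in at most $C$ of the balls $B_{2r}(z_i)$. Define
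\[
\psi_i\coloneqq\Big(2-\frac{\sfd(\cdot,z_i)}\eps\Big)^+,\qquad\varphi_i\coloneqq\frac{\psi_i}{\max\{1,\sum_j\psi_j\}},\qquad M_i\coloneqq\int\varphi_i\,\d\mm,\qquad F_i\coloneqq\frac1{M_i}\int\varphi_if\,\d\mm.
\]
Then $\varphi_i\in C_{bs}(\Z)$ vanishes outside $B_i$, and $\sum_i\varphi_i\le1$ with equality on $\Y$. Moreover $\varphi_i\ge1/C$ on $B_\eps(z_i)$, so that $M_i>0$ and, by doubling,
\begin{equation}\label{eq:comparable}
\mm(B_i\cup B_j)\le C\min\{M_i,M_j\}\qquad\text{if }i\sim j.
\end{equation}
We also have
\begin{equation}\label{eq:P}
P_\eps f\coloneqq\sum_iF_i\varphi_i\to f\qquad\text{in }L^p(\mm)\text{ as }\eps\downarrow0.
\end{equation}
Indeed, $P_\eps$ is a linear contraction of $L^p(\mm)$ by Jensen's inequality, so it suffices to consider a Lipschitz function $g$ with bounded support. In that case $|P_\eps g-g|\le4\eps\Lip(g)$ on $\Y$, and all supports lie in a fixed bounded set.

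\smallskip
\noindent\textbf{Passage to the limit in $n$}. Let $I$ be a finite set of indices such that $V\coloneqq\bigcup_{i\in I}B_i$ has diameter at most $R$. Call a matrix $(\alpha_{ij})_{i,j\in I}$ \emph{admissible} if
\[
\alpha_{ij}\ge0,\qquad\alpha_{ij}=0\text{ unless }i\sim j,\qquad\sum_j\alpha_{ij}\le M_i,\qquad\sum_i\alpha_{ij}\le M_j.
\]
We claim that every admissible matrix satisfies
\begin{equation}\label{eq:discrete}
\sum_{i,j\in I}\alpha_{ij}(F_j-F_i)\le r\,\mm(V)^{1-\frac1p}\big(\kappa\,\nu(V^r)\big)^{\frac1p}.
\end{equation}
We may assume $I\ne\varnothing$. Since $M_{i,n}\coloneqq\int\varphi_i\,\d\mm_n\to M_i>0$, for large $n$ we can set
\[
\alpha_n\coloneqq c_n\sum_{i,j\in I}\alpha_{ij}\,\frac{\varphi_i\mm_n}{M_{i,n}}\otimes\frac{\varphi_j\mm_n}{M_{j,n}},\qquad\text{where }c_n\coloneqq\min_{i\in I}\frac{M_{i,n}}{M_i}\to1.
\]
This measure is concentrated on pairs of points of $V\cap\X_n$ at distance at most $r$, and its marginals are at most $\sum_{i\in I}\varphi_i\mm_n\le\mm_n$. So Proposition \ref{prop:transport} applies to $\alpha_n$ and $f_n$. We have $|\alpha_n|\le c_n\sum_{i\in I}M_i\le c_n\mm(V)$, and by weak convergence $\int(f_n(y)-f_n(x))\,\d\alpha_n$ tends to the left-hand side of \eqref{eq:discrete}. The claim follows.

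As a first application, let $i\sim j$ and $I=\{i,j\}$, so that $V^r\subset B_{2r}(z_i)$. Take the matrix whose only nonzero entry is $\min\{M_i,M_j\}$, in position $(i,j)$ or $(j,i)$. Then \eqref{eq:discrete} and \eqref{eq:comparable} give $M_i|F_j-F_i|^p\le Cr^p\nu(B_{2r}(z_i))$. By \eqref{eq:overlap},
\begin{equation}\label{eq:rough}
\sum_iM_i\,\omega_i^p\le C\eps^p\nu(\Z),\qquad\text{where }\omega_i\coloneqq\max_{j\sim i}|F_j-F_i|.
\end{equation}

\smallskip
\noindent\textbf{Duality}. Now let $I\coloneqq\{i:B_i\cap U\ne\varnothing\}$. This set is finite, and $V^r\subset U^{2r}\subset A$. By linear programming duality, the maximum of the left-hand side of \eqref{eq:discrete} over admissible matrices equals the minimum of $\sum_{i\in I}M_i(a_i+b_i)$ over all $a_i,b_i\ge0$ such that
\begin{equation}\label{eq:constraint}
F_j-F_i\le a_j+b_i\qquad\text{whenever }i\sim j,
\end{equation}
with $i,j\in I$. A minimizer therefore satisfies
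\begin{equation}\label{eq:dual}
\sum_{i\in I}M_i(a_i+b_i)\le r\,\mm(A)^{1-\frac1p}\big(\kappa\,\nu(A)\big)^{\frac1p}.
\end{equation}
For $i\in I$, replace $a_i$ and $b_i$ by $\min\{a_i,\omega_i\}$ and $\min\{b_i,\omega_i\}$. For $i\notin I$, set $a_i=b_i=\omega_i$. Then \eqref{eq:dual} still holds. Moreover \eqref{eq:constraint} now holds for all pairs $i\sim j$, because it is automatic when $a_j=\omega_j$ or $b_i=\omega_i$.

\smallskip
\noindent\textbf{The competitors}. By \eqref{eq:constraint}, Lemma \ref{lem:lip} applies with $v_i\coloneqq F_i-a_i$ and $w_i\coloneqq F_i+b_i$. Let $u$ be the resulting function. Every ball of radius $\eps/3$ centred in $\Y^{\eps/3}$ lies in some $B_i$, so $u$ is bounded and Lipschitz on each bounded subset of $\Y^{\eps/3}$. Multiplying $u$ by a Lipschitz cut-off which is supported in $\Y^{\eps/3}$ and equals $1$ near $\Y$, we obtain a function $u_\eps$ on $\X_\infty$ which is Lipschitz on bounded sets.

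At a point $x\in\Y$, the bounds of Lemma \ref{lem:lip} hold for each $i$ with $\varphi_i(x)>0$. Averaging them, we find that on $\Y$
\begin{equation}\label{eq:pointwise}
|u_\eps-P_\eps f|\le\sum_i\omega_i\varphi_i,\qquad\lip u_\eps\le\frac1{(L-4)\eps}\sum_i(a_i+b_i)\varphi_i.
\end{equation}
Since $a_i+b_i\le2\omega_i$, Jensen's inequality and \eqref{eq:rough} yield
\[
\int|u_\eps-P_\eps f|^p\,\d\mm\le C\eps^p\nu(\Z),\qquad\int(\lip u_\eps)^p\,\d\mm\le C\nu(\Z).
\]
By \eqref{eq:P}, $u_\eps\to f$ in $L^p(\mm)$ as $\eps\downarrow0$. Hence Lemma \ref{lem:relax} applies, and $\Ch_p(f)<\infty$. Finally, $\varphi_i$ vanishes on $U$ for $i\notin I$, so \eqref{eq:pointwise} and \eqref{eq:dual} give
\[
\sigma_f(U)\le\liminf_{\eps\downarrow0}\int_U\lip u_\eps\,\d\mm\le\frac{L+4}{L-4}\,\mm(A)^{1-\frac1p}\big(\kappa\,\nu(A)\big)^{\frac1p}.
\]
Letting $L\to\infty$ proves \eqref{eq:local}.
\end{proof}

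\section{Mosco-convergence results}
It remains to add up the local bounds and to insert the values of $\kappa$.

\subsection{Spaces with bounded interpolation}
\begin{theorem}\label{thm:abstract}
Let $\X_n\overset{pmG}{\to}\X_\infty$. Assume that $\X_n$ satisfies $\BI(\kappa,R)$ for all $n\in\N$ and that $\mm_\infty$ is locally doubling. If $p\in[1,\infty)$ and $f_n\in L^p(\mm_n)$ converge $L^p$-weakly to $f\in L^p(\mm_\infty)$, then
\[
\Ch_p(f)\le\kappa\liminf_{n\to\infty}\Ch_p(f_n).
\]
\end{theorem}
\begin{proof}
We may assume that $E\coloneqq\liminf_n\Ch_p(f_n)$ is finite and, passing to a subsequence, that the energies $\Ch_p(f_n)$ are finite and converge to $E$. By the definition of $\Ch_p$, there are locally Lipschitz $\tilde f_n$ with $\|\tilde f_n-f_n\|_{L^p(\mm_n)}\le\frac1n$ and $\int(\lip\tilde f_n)^p\,\d\mm_n\le\Ch_p(f_n)+\frac1n$. They still converge $L^p$-weakly to $f$, because the $\mm_n$ are uniformly bounded on bounded sets. Thus Proposition \ref{prop:local} applies to $(\tilde f_n)$, with $\nu(\Z)\le E$. In particular $\Ch_p(f)<\infty$.

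Let $H_1,\dots,H_k\subset\X_\infty$ be disjoint compact sets of diameter less than $R$. For small $\tau>0$, the sets $A_j\coloneqq H_j^{2\tau}\subset\Z$ are disjoint and have diameter at most $R$. By \eqref{eq:local} with $U=\{\sfd(\cdot,H_j)<\tau\}$, and by \eqref{eq:overlap},
\begin{equation}\label{eq:pieces}
\sigma_f(H_j)^p\le\kappa\,\mm_\infty(A_j)^{p-1}\nu(A_j),\qquad\sum_j\nu(A_j)\le E.
\end{equation}

If $p=1$, this gives $|\dD f|(\bigcup_jH_j)\le\kappa E$. Since $\X_\infty$ has a countable Borel partition into sets of diameter less than $R$, inner regularity yields $|\dD f|(\X_\infty)\le\kappa E$.

If $p>1$, suppose that $\mm_\infty(H_j)>0$ and $|Df|_p\ge c_j\ge0$ on $H_j$. Then \eqref{eq:pieces} gives
\[
\sum_jc_j^p\,\mm_\infty(H_j)\le\sum_j\frac{\sigma_f(H_j)^p}{\mm_\infty(H_j)^{p-1}}=\lim_{\tau\downarrow0}\sum_j\frac{\sigma_f(H_j)^p}{\mm_\infty(H_j^{2\tau})^{p-1}}\le\kappa E.
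\]
Approximating $|Df|_p$ from below by simple functions, and using the same partition and inner regularity, we see that the supremum of the left-hand side over all such choices is $\int|Df|_p^p\,\d\mm_\infty=\Ch_p(f)$.
\end{proof}

\subsection{Main results for \texorpdfstring{$\CD(K,N)$ and $\MCP(K,N)$}{CD(K,N) and MCP(K,N)} spaces}
\begin{proof}[Proof of Theorems \ref{thm:CD} and \ref{thm:MCP}]
Both curvature conditions become weaker as $N$ increases, so the case $N=1$ follows from the case $N>1$ by letting $N\downarrow1$. Assume $N>1$.

The measures $\mm_n$ are locally doubling with common constants $C_S$, and this property passes to the limit. Indeed, given $x\in\supp\mm_\infty$, there are $y_n\in\supp\mm_n$ with $y_n\to x$, and for $s\le S$
\[
\mm_\infty(B_{2s}(x))\le\liminf_{n\to\infty}\mm_n(B_{4s}(y_n))\le C_{2S}^3\limsup_{n\to\infty}\mm_n(B_{s/2}(y_n))\le C_{2S}^3\,\mm_\infty(B_s(x)).
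\]
By Theorem \ref{thm:density}, we can therefore apply Theorem \ref{thm:abstract} for every $R>0$, with $\kappa=\theta_R$ in the $\CD(K,N)$ case and $\kappa=2^N\theta_R$ in the $\MCP(K,N)$ case. Since $\theta_R\to1$ as $R\downarrow0$, we obtain (i) for $p>1$ and (ii) for $p=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCMS21} A.~Akdemir, A.~Colinet, R.~McCann, F.~Cavalletti and F.~Santarcangelo, \emph{Independence of synthetic curvature dimension conditions on transport distance exponent}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{ACD15} L.~Ambrosio, M.~Colombo and S.~Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, in: Variational methods for evolving objects, Adv. Stud. Pure Math. \textbf{67} (2015).

\bibitem{AD14} L.~Ambrosio and S.~Di Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. \textbf{266} (2014).

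\bibitem{ADG17} L.~Ambrosio, S.~Di Marino and N.~Gigli, \emph{Perimeter as relaxed Minkowski content in metric measure spaces}, Nonlinear Anal. \textbf{153} (2017).

\bibitem{AGS13} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013).

\bibitem{AH17} L.~Ambrosio and S.~Honda, \emph{New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, in: Measure theory in non-smooth spaces, De Gruyter, 2017.

\bibitem{AILP24} L.~Ambrosio, T.~Ikonen, D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{Metric Sobolev spaces I: equivalence of definitions}, Milan J. Math. \textbf{92} (2024).

\bibitem{ANRV26} L.~Ambrosio, F.~Nobili, F.~Renzi and F.~Vitillaro, \emph{Stability of local Riemannian Ricci curvature lower bounds}, arXiv:2607.27008 (2026).

\bibitem{CF21} F.~Cavalletti and S.~Farinelli, \emph{Indeterminacy estimates and the size of nodal sets in singular spaces}, Adv. Math. \textbf{389} (2021).

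\bibitem{CM17} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. \textbf{19} (2017).

\bibitem{Gigli23} N.~Gigli, \emph{De Giorgi and Gromov working together}, arXiv:2306.14604 (2023).

\bibitem{GMS15} N.~Gigli, A.~Mondino and G.~Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. \textbf{111} (2015).

\bibitem{GN22} N.~Gigli and F.~Nobili, \emph{A first-order condition for the independence on $p$ of weak gradient}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{Hajlasz96} P.~Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996).

\bibitem{HKST15} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{LV09} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. \textbf{169} (2009).

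\bibitem{Miranda03} M.~Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. \textbf{82} (2003).

\bibitem{NRV25} F.~Nobili, F.~Renzi and F.~Vitillaro, \emph{Mosco-convergence of Cheeger energies on varying spaces satisfying curvature dimension conditions}, arXiv:2511.13320 (2025).

\bibitem{Ohta07} S.~Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. \textbf{82} (2007).

\bibitem{Rajala12} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. \textbf{263} (2012).

\bibitem{RS14} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014).

\bibitem{Sturm06} K.-T.~Sturm, \emph{On the geometry of metric measure spaces I, II}, Acta Math. \textbf{196} (2006).

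\end{thebibliography}

\end{document}
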